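# Hilbert transforms along variable flat curves: sharp conditions for polynomial and for measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hilbert transform along the curves $(t,u(x_1)\gamma(t))$, where $\gamma$ is convex and may vanish to infinite order or grow exponentially. For polynomial $u$ we prove $L^p$ bounds for all $1<p<\infty$, uniformly in the coefficients, assuming only that $\gamma'$ is doubling. For even curves this condition is necessary. We then consider the curves for which $\gamma''/\gamma'$ is nonincreasing and $t\gamma''/\gamma'$ is bounded below. Among these we determine exactly which ones give $L^p$ bounds for every measurable $u$.

## 1. Introduction

A *curve* is a continuous even or odd function $\gamma$ with $\gamma(0)=0$ that is convex and strictly increasing on $[0,\infty)$. We write $\gamma'$ for its right derivative. For measurable $u:\mathbb R\to\mathbb R$ and Schwartz $f$, put

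$$H_{u,\gamma}f(x)=\mathrm{p.v.}\int_{\mathbb R} f(x_1-t,x_2-u(x_1)\gamma(t))\frac{dt}{t},$$

$$M_{u,\gamma}f(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x_1-t,x_2-u(x_1)\gamma(t))|\,dt.$$

On the line, put

$$\mathcal C_\gamma f(x)=\sup_{\lambda\in\mathbb R}\Big|\mathrm{p.v.}\int_{\mathbb R} e^{i\lambda\gamma(t)}f(x-t)\frac{dt}t\Big|.$$

We use two standard hypotheses. The second implies the first.

- **(D)** There is $\Lambda_0>1$ with $\gamma'(\Lambda_0t)\ge2\gamma'(t)$ for all $t>0$.
- **(L)** $\gamma\in C^2(0,\infty)$, the function $a=\gamma''/\gamma'$ is nonincreasing, and $ta(t)\ge c_1>0$ for all $t>0$.

### Previous results

*Constant $u$.* Condition (D) gives $L^p$ bounds for $1<p<\infty$ (Carlsson et al. [5]). For even $\gamma\in C^2(0,\infty)$ with $\gamma'(0)=0$, it is necessary for the $L^2$ bound (Nagel, Vance, Wainger and Weinberg [13]).

*Polynomial $u$.* Carbery, Wainger and Wright [4] proved $L^p$ bounds for $u(x_1)=x_1$ when $ta(t)$ is decreasing and bounded below. For general polynomials, $L^2$ bounds were proved by:

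- Bennett [2], under the same condition;
- Chen and Zhu [6], when $a'(t)\le-c/t^2$;
- Li and Yu [10], under (L) together with monotonicity of $\gamma''$.

Carbery and Pérez [3] proved $L^p$ bounds for variable curves under third-order hypotheses. Seeger and Wainger [15] proved local $L^p$ bounds under uniform convexity and doubling hypotheses. I know of no $L^p$ theorem with $p\ne2$ for general polynomials and flat curves.

*Measurable $u$.* Bateman and Thiele [1] treated $\gamma(t)=t$ for $p>3/2$. Guo, Hickman, Lie and Roos [8] obtained all $1<p<\infty$ for the other homogeneous curves. Yu and Li [17] and Lie [11] extended this to large classes of non-flat curves, in [11] not necessarily convex. These theorems exclude infinite-order vanishing and exponential growth. For flat curves, Kim and Oh [9] bounded $M_{u,\gamma}$ under (D) when $1\le u\le2$.

### New results

**Theorem A.** *Let $\gamma$ satisfy (D), and let $u$ be a real polynomial of degree at most $d$. Then $H_{u,\gamma}$ and $M_{u,\gamma}$ are bounded on $L^p(\mathbb R^2)$ for all $1<p<\infty$, with bounds depending only on $p,d,\Lambda_0$. The same holds whenever $1\le\#Z\le d$, $u\in C^1(\mathbb R\setminus Z)$, and*

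$$|u'(x)|\le d\,|u(x)|/\operatorname{dist}(x,Z).\tag{1}$$

Polynomials and rational functions satisfy (1), with $Z$ containing the real parts of the zeros and poles. So Theorem A removes both monotonicity hypotheses from the theorem of Li and Yu, weakens the remaining one, and extends the conclusion to all $p$. By [13], applied with $u=1$, it is sharp for even curves. I do not claim that (D) is necessary for odd curves.

**Theorem B.** *Let $\gamma$ satisfy (L). The following are equivalent.*

*(a) There is $\Lambda>1$ such that*

$$s\big(a(s)-a(\Lambda s)\big)\ge e^{-\Lambda sa(s)}\quad\text{for all }s>0.\tag{NE}$$

*(b) For every $1<p<\infty$, $H_{u,\gamma}$ is bounded on $L^p(\mathbb R^2)$ uniformly over all measurable $u$.*

*(c) For each positive $u\in C^\infty(\mathbb R)$, $H_{u,\gamma}$ is bounded on $L^p(\mathbb R^2)$ for some $1<p<\infty$.*

*(d) $\mathcal C_\gamma$ is bounded on $L^p(\mathbb R)$ for some, or equivalently all, $1<p<\infty$.*

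*When these hold, $M_{u,\gamma}$ is also bounded for $1<p<\infty$, and all bounds depend only on $p,c_1,\Lambda$.*

Condition (NE) says that $\gamma'$ is never extremely close to an exponential over many scales.

**Examples.**

1. The hypotheses of [2], [4] and [6] imply (L) and $s(a(s)-a(2s))\ge c$, hence (NE). Those theorems therefore hold for all measurable $u$ and all $p$. This covers the flat curve $t^2e^{-1/t}$.
2. The main example of [10], $\gamma'(t)=e^{t-1/t}$, satisfies (NE) with $\Lambda=2$. The curve $\cosh t-1$ satisfies it with $\Lambda=3$.
3. The curves with $a(t)=1+t^{-1}e^{-t^\nu}$, $\nu>0$, all satisfy (L), so Theorem A applies to them. They satisfy (NE) exactly when $\nu\le1$.

**Methods.** I use the bootstrap of [12] and [5], the $TT^*$ method of Stein and Wainger [16], and the vertical frequency decomposition and shifted maximal functions of [8] and [17]. The notion of mass is modelled on Fefferman [7]. The passage from restricted $L^2$ bounds to vector-valued bounds follows [1].

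Under (NE) the function $\gamma'$ may be exactly exponential on each dyadic interval, so the usual single-scale decay is false. The main new steps are Propositions 4 and 5, which replace it.

Implicit constants depend only on the exponents and on the constants in the hypotheses. We take $u$ and all sets to be Borel.

## 2. A common framework

Let $I_k=[2^k,2^{k+1})$ and

$$T_kf(x)=\int_{I_k}f(x_1-t,x_2-u(x_1)\gamma(t))\frac{dt}t .$$

Put $\mathcal Mf=\sup_kT_k|f|$ and $\mathcal M^*f=\sup_kT_k^*|f|$. We restrict $k$ to a finite interval $\mathcal K$ of integers. All bounds will be independent of $\mathcal K$, and Fatou's lemma removes the truncation.

After reflecting $x_1$, the part $t<0$ has the same form, with $u$ replaced by $\pm u(-\cdot)$. Our hypotheses are invariant under this change.

The Fourier transform in $x_2$ turns $T_k$ into the operator $S_k$ on $\mathbb R$ with kernel

$$b(x,y)=e^{-i\eta u(x)\gamma(x-y)}\frac{1_{I_k}(x-y)}{x-y}.\tag{2}$$

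A *selector* is a measurable function $\sigma$ from a subset of $\mathbb R$ to $\mathcal K$. Put $T_\sigma f(x)=T_{\sigma(x_1)}f(x)$, with value zero where $\sigma$ is undefined. Define $S_\sigma$ in the same way. Let $M$ be the Hardy–Littlewood operator, and let $M_1,M_2$ be its versions in the two variables. Minkowski's inequality in $x_2$ and the maximal theorem show that $T_\sigma$ is bounded on $L^r$ for every $r>1$.

Fix a smooth even $\Phi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $D_j=-i\partial_j$, put $\Delta_m=\Phi(2^{-m}D_2)-\Phi(2^{1-m}D_2)$. By density we may assume that only finitely many $\Delta_mf$ are nonzero. Define

$$n_m(x_1)=\sup\{k\in\mathbb Z:2^m|u(x_1)|2^k\gamma'(2^k)\le1\},\qquad T_k^{\rm hi}=\sum_m1_{\{k\ge n_m(x_1)\}}T_k\Delta_m .$$

In Proposition 2, where $\frac12\le u\le2$, we replace $|u(x_1)|$ by $1$ in this definition. In both cases

$$2^m|u(x_1)|\gamma(t)\lesssim2^{k-n_m(x_1)}\qquad(t\in I_k,\ k<n_m(x_1)).\tag{3}$$

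Let $\mathrm P(q)$ be the statement that $\|\sum_k\varepsilon_kT_k^{\rm hi}\|_{q\to q}\lesssim1$ for all signs $\varepsilon_k$. We also consider the inequality

$$\Big\|\Big(\sum_i|T_{\sigma_i}f_i|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p.\tag{4}$$

**Lemma 1.** *Assume $\mathrm P(q)$, where $1<q<\infty$.*

*(a) $\mathcal M$ is bounded on $L^q$ and $\mathcal M^*$ on $L^{q'}$. If $\mathrm P(q)$ also holds for the part $t<0$, the truncations of $H_{u,\gamma}$ and $M_{u,\gamma}$ are bounded on $L^q$.*

*(b) If $q\le2$, then (4) holds for all selectors when $\frac12\le\frac1p<\frac12+\frac1{2q}$.*

*(c) If $q\ge2$, then (4) holds for constant selectors when $2\le p<2q$.*

*Proof.* (a) At a point with $u(x_1)\neq0$, the operator $T_k-T_k^{\rm hi}$ equals $T_k\Phi(2^{-m_0}D_2)$, where $m_0$ is the largest $m$ with $k<n_m(x_1)$. By (3), its vertical translations are $O(2^{-m_0})$. Where $u(x_1)=0$ there is no vertical translation. So this operator and its adjoint are dominated by $CM_1M_2$. Khintchine's inequality bounds the square function of the $T_k^{\rm hi}$ on $L^q$, and that of their adjoints on $L^{q'}$. This proves the maximal bounds.

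For $H_{u,\gamma}$ it remains to treat, for each $m$, the part $|t|<2^{n_m(x_1)}$ acting on $\Delta_mf$. By (3) and the mean value theorem, it is at most

$$C\big(H_1^*\Delta_mf+M_1M_2\Delta_mf\big),$$

where $H_1^*$ is the maximal truncated Hilbert transform in $x_1$. Its vertical frequencies satisfy $|\eta|\approx2^m$. Littlewood–Paley theory and the classical vector-valued inequalities for $H_1^*,M_1,M_2$ bound the sum over $m$.

(b) The map $(f_i)\mapsto(T_{\sigma_i}f_i)$ is bounded on $L^q(\ell^\infty)$ by (a), and on $L^r(\ell^r)$ for $1<r\le2$. Interpolation gives (4) with $1/p=1/2+(1-r/2)/q$.

(c) Cauchy–Schwarz gives $\int|T_kf|^2w\le\int|f|^2\mathcal M^*w$. Duality gives (4) at $p=2q$, and we interpolate with $p=2$. ∎

**The bootstrap.** Suppose that $\sum_k\varepsilon_kT_k^{\rm hi}=\sum_{i\ge0}U_i$, where:

- $\|U_i\|_{2\to2}\lesssim2^{-ci}$;
- $\mathrm P(q)$ implies $\|U_i\|_{p\to p}\lesssim(1+i)^2$ for $p$ in the range of (b) or (c).

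Then $\mathrm P(2)$ holds. By interpolation, $\mathrm P(q)$ implies $\mathrm P(p)$ throughout those ranges. Iterating gives $\mathrm P(p)$ for all $1<p<\infty$.

## 3. Proof of Theorem A

We first prove a local result. It is close in spirit to [15], but requires only a Lipschitz coefficient.

**Proposition 2.** *Assume (D), $\frac12\le u\le2$, $\|u\|_{\rm Lip}\le1$, and $\mathcal K\subset\{k<0\}$. Then $\mathrm P(p)$ holds for $1<p<\infty$.*

*Proof.* Here $n_m$ is constant. Fix $m$ and $k\ge n_m$. Write $\lambda_k=2^m\gamma'(2^k)$ and $r_0=\min(k-n_m,-k)$. Define

$$P^r=P^r_{k,m}=\Phi\Big(\frac{D_1}{2^r\lambda_{k+1}}\Big)-\Phi\Big(\frac{2^rD_1}{\lambda_k}\Big)\qquad(0\le r\le r_0).$$

Put $P^{-1}=0$, and $P^r=I$ for $r>r_0$. Then $P^{r+1}P^r=P^r$. We claim that

$$\|(T_k-P^rT_kP^r)\Delta_m\|_{2\to2}\lesssim2^{-r/2}.\tag{5}$$

We may assume $1\le r\le r_0$, so that $2^k+(2^k\lambda_k)^{-1}\lesssim2^{-r}$. For $|\eta|\approx2^m$, regard the kernel (2) as a function $b$ of either variable, with the other fixed. Its $L^1$ norm is at most $1$ and its total variation is $O(\lambda_{k+1})$. Hence

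$$\|b-\Phi(D/(2^r\lambda_{k+1}))b\|_1\lesssim2^{-r}.$$

Since $\gamma(t)\le t\gamma'(t)$, the derivative of the phase is $\omega(1+O(2^k))$, where $\omega=\pm\eta u(x)\gamma'(x-y)$. Put $b_1=b/(i\omega)$, so that $\|b_1\|_1\lesssim\lambda_k^{-1}$. Since $\gamma'$ is monotone, $b-b_1'$ is a measure of total mass $O(2^k+(2^k\lambda_k)^{-1})$. Therefore

$$\|\Phi(2^rD/\lambda_k)b\|_1\lesssim2^{-r}\lambda_k\|b_1\|_1+2^{-r}\lesssim2^{-r}.$$

Thus $(I-P^r)S_k$ has norm $O(2^{-r})$ on $L^1$, and $S_k(I-P^r)$ has norm $O(2^{-r})$ on $L^\infty$. Both are bounded at the other endpoint. Interpolation and Plancherel's theorem give (5).

Fix $m$ and $r$. By (D), each frequency lies in the support of $O(1+r)$ of the symbols $P^r_{k,m}$. This count includes the at most $2r$ values of $k$ for which $P^r=I$. Let $\tilde\Delta_m$ be a smooth annular cutoff with $\tilde\Delta_m\Delta_m=\Delta_m$. The Marcinkiewicz multiplier theorem and Khintchine's inequality give

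$$\Big\|\Big(\sum_{k,m}|P^r_{k,m}\tilde\Delta_mf|^2\Big)^{1/2}\Big\|_p\lesssim(1+r)\|f\|_p,\qquad1<p<\infty.\tag{6}$$

The same holds with $\Delta_m$ in place of $\tilde\Delta_m$.

Now $\sum_k\varepsilon_kT_k^{\rm hi}=\sum_{r\ge0}U_r$, where

$$U_r=\sum_m\sum_{k\ge n_m}\varepsilon_k\big(P^rT_kP^r-P^{r-1}T_kP^{r-1}\big)\Delta_m .$$

Each summand is unchanged when composed on both sides with $P^{r+1}\tilde\Delta_m$. So (5), (6) and the dual of (6) give $\|U_r\|_{2\to2}\lesssim(1+r)^22^{-r/2}$. If (4) holds for constant selectors, then (6) and its dual give $\|U_r\|_{p\to p}\lesssim(1+r)^2$. The bootstrap applies. ∎

*Proof of Theorem A.* Partition $\mathbb R\setminus Z$ into the maximal dyadic intervals $Q$ with $\operatorname{dist}(3Q,Z)\ge4d|Q|$. Then $\operatorname{dist}(\cdot,Z)\approx|Q|$ on $3Q$, and the intervals $3Q$ have bounded overlap.

Consider first $x_1\in Q$ and $|t|<|Q|$. By (1), $|u'|\le|u|/(4|Q|)$ on $Q$. If $u$ vanishes somewhere on $Q$, it vanishes identically there, and the operators are the classical ones. Otherwise rescale $Q$ to unit length, divide $u$ by its value at the centre, and extend it by constants outside $Q$. Condition (D) is unchanged, so Proposition 2 and Lemma 1 apply.

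In both cases this part of each operator maps $L^p(3Q\times\mathbb R)$ to $L^p(Q\times\mathbb R)$, uniformly in $Q$. We sum the $p$th powers over $Q$.

In the remaining part, $|t|\gtrsim\operatorname{dist}(x_1,Z)$. Both operators are dominated there by the integral of the absolute value against $dt/|t|$. By Minkowski's inequality, the $L^p(dx_2)$ norm of this integral is at most

$$C\sum_{z\in Z}\int_{\mathbb R}\frac{\|f(y,\cdot)\|_p}{|x_1-z|+|y-z|}\,dy.$$

Hilbert's inequality bounds this in $L^p(dx_1)$ by $C\|f\|_p$. ∎

## 4. Interaction of two arcs

In Sections 4–6 we assume (L) and (NE). When only one $m$ is involved, we split the $x_1$-axis by the sign of $u$, then dilate and reflect $x_2$. This reduces us to $m=0$ and to points where $u>0$. In Sections 4 and 5, $x,x',y$ are real variables.

Put

$$g=\log\gamma',\qquad v=\log u,\qquad\theta(x,t)=v(x)+g(t)+\log t.$$

The function $\theta$ is increasing and concave in $t$. So if $\theta(x,t_1)\ge0$, then for $t>t_1$,

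$$\theta(x,t)\ge(t-t_1)a(t),\qquad\text{and}\qquad\frac{\theta(x,t)}{t-t_1}\ \text{ is nonincreasing.}\tag{7}$$

An *arc* of *scale* $k$ is a pair $(x,\mathcal I)$, where $\mathcal I\subset I_k$ is an interval. Its *height* is $h=\inf_{\mathcal I}\theta(x,\cdot)$. For $0<\beta\le\frac12$, the arc is *$\beta$-regular* if

$$\beta\,ta(t)\le\theta(x,t)\le3h\qquad(t\in\mathcal I).$$

Take two $\beta$-regular arcs $(x,\mathcal I)$ and $(x',\mathcal I')$, with scales $k\ge k'$ and heights $h,h'$. On $Y_0=(x-\mathcal I)\cap(x'-\mathcal I')$ define

$$\begin{aligned}\varphi(y)&=u(x')\gamma(x'-y)-u(x)\gamma(x-y),\\E(y)&=u(x)\gamma'(x-y)+u(x')\gamma'(x'-y),\\\rho(y)&=v(x)+g(x-y)-v(x')-g(x'-y).\end{aligned}$$

Both $E$ and $\rho$ are monotone, the latter because $a$ is. Also

$$\varphi'=E\tanh(\rho/2),\qquad|\varphi''|\le|E'|.$$

Let $\Theta=\max\{h',\,h-(k-k')\log2\}$. The *resonance set* is the interval

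$$\mathcal R=\{y\in Y_0:|\rho(y)|\le e^{-\Theta/3}\}.$$

For an interval $Y\subset Y_0$, put

$$K_Y(\eta)=\int_Y\frac{e^{i\eta\varphi(y)}\,dy}{(x-y)(x'-y)}.$$

**Lemma 3.** *With constants independent of $\beta$:*

*(a) $|K_Y(\eta)|\lesssim2^{-k}e^{-\Theta/3}|\eta|^{-1}+2^{-k-k'}|\mathcal R|$.*

*(b) There is an integer $J_\beta\lesssim\log(1/\beta)$, with $2^{J_\beta-1}\ge\Lambda$, such that $k-k'\ge J_\beta$ implies $|\mathcal R|\lesssim2^{k'}e^{-\Theta/6}$.*

*Proof.* (a) We have $E\ge2^{-k'-1}e^\Theta$. The set $Y\setminus\mathcal R$ consists of at most two intervals, on which $|\varphi'|\gtrsim e^{-\Theta/3}E$. On each of them,

$$\sup\frac1{|\varphi'|}+\int\frac{|\varphi''|}{|\varphi'|^2}\lesssim\frac{e^{2\Theta/3}}{\inf E}\lesssim2^{k'}e^{-\Theta/3}.$$

The amplitude is monotone and at most $2^{-k-k'}$. Integrate by parts off $\mathcal R$, and estimate trivially on $\mathcal R$.

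(b) Let $y\in\mathcal R$, $t=x-y$, $s=x'-y$, and $\lambda=t/s\ge2^{J_\beta-1}$. Then $\rho'(y)=a(s)-a(t)$. If $a(t)\le a(s)/2$, this is at least $c_1/(2s)$. Otherwise, regularity and $|\rho(y)|\le1$ give

$$3h'\ge\theta(x',s)\ge\theta(x,t)-\log\lambda-1\ge\tfrac12\beta\lambda\,sa(s)-\log\lambda-1\ge18\Lambda\,sa(s).$$

Since $sa(s)\ge c_1$, the last inequality holds once $\lambda\ge C\beta^{-2}$. We choose $J_\beta$ to ensure this. Now (NE) gives $\rho'(y)\ge s^{-1}e^{-h'/6}$.

In both cases $\rho'\gtrsim2^{-k'}e^{-\Theta/6}$ on $\mathcal R$, which proves (b). ∎

We shall also use a simple fact. If $\sigma$ is a selector and $k=\max(\sigma(x),\sigma(x'))$, then

$$\text{the kernel }\ 2^{-k}1_{\{|x-x'|\le2^{k+1}\}}\ \text{ defines a bounded operator on }L^2(\mathbb R).\tag{8}$$

Indeed, its quadratic form is at most $C\int|f|Mf$.

## 5. Reordering the scales

We cannot obtain decay by ordering the scales by $k-n_0(x)$. We obtain it from an order that depends on $u$.

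**Proposition 4.** *The set $\{(x,k):k\in\mathcal K,\ k\ge n_0(x)\}$ is the disjoint union of the graphs of selectors $\sigma_i$, $i\ge0$, such that*

$$\|S_{\sigma_i}\|_{2\to2}\lesssim2^{-ci}\qquad\text{for all }\tfrac12\le|\eta|\le2.$$

*The selectors do not depend on $\eta$.*

*Proof.* It suffices to construct boundedly many such sequences and interleave them. Any single selector has norm $O(1)$.

Call $\ell=k-n_0(x)$ the *level* of $(x,k)$. Levels $0$ and $1$ form two graphs, which we set aside. Let $\Omega$ be the set of pairs of level at least $2$ with $k$ in a fixed residue class modulo $J=J_{1/2}$. Put

$$\Gamma_k=\log(2^k\gamma'(2^k)),\qquad B_k=2^{k+1}a(2^{k+1})\ge c_1.$$

Then

$$\Gamma_{k+1}-\Gamma_k\ge\log2+B_k/2.\tag{9}$$

For $(x,k)\in\Omega$, the arc $(x,I_k)$ is $\frac12$-regular, by (7) with $t_1=2^{k-1}$. Its height is $h_k(x)=v(x)+\Gamma_k>(\ell-1)\log2$. Write $\mathcal R_k(x,x')$ for the resonance set of $(x,I_k)$ and $(x',I_k)$. It is symmetric in $x$ and $x'$.

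Suppose the graph of $\sigma$ lies in $\Omega$ and all its levels are at least $\ell$. The kernel of $S_\sigma S_\sigma^*$ is $K_{Y_0}(\eta)$. Lemma 3, (8) and Schur's test give, with $k=\sigma(x)$,

$$\|S_\sigma\|^2\lesssim2^{-\ell/6}+\sup_x\,2^{-2k}\int_{\{\sigma(x')=k\}}|\mathcal R_k(x,x')|\,dx'.\tag{10}$$

By Fubini's theorem, the last term is at most $\sup_{x,y}2^{-k}|X|$, where

$$X=X(x,y)=\{x':\sigma(x')=k,\ y\in\mathcal R_k(x,x')\}\subset y+I_k.$$

For fixed $x,y$, define on $y+I_k$ the function $z(x')=v(x)+g(x-y)-g(x'-y)$. It is monotone, and

$$|z'|\ge2^{-k-1}B_k,\qquad|z(x')-v(x')|\le1\quad(x'\in X).\tag{11}$$

Call $(x,k)\in\Omega$ *shallow* if $h_k(x)<6\Lambda B_k$. For the other pairs, define the *mass*

$$\mu(x,k)=2^{-2k}\int_{\{x':(x',k)\in\Omega\}}|\mathcal R_k(x,x')|\,dx'.$$

Such a pair, of level $\ell$, is *light* if $\mu(x,k)\le2^{-\ell/12}$, and *heavy* otherwise.

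**Light pairs.** Those of level $\ell$ form a graph. By (10), its operator has norm $O(2^{-\ell/24})$.

**Shallow pairs.** Let $\sigma(x)$ be the $i$th smallest shallow scale of $x$. Its level is at least $i$. By (10), it suffices to show $|X|\lesssim2^{k-ci}$.

The intervals $W_j=[-\Gamma_j-B_j/2,-\Gamma_j]$ are disjoint by (9). Let

$$\mathcal J=\{j\le k:\Gamma_k-\Gamma_j<6\Lambda B_k\}.$$

The $W_j$ with $j\in\mathcal J$ lie in an interval of length $O(B_k)$.

Each $x'\in X$ has $i$ shallow scales $j\le k$, including $k$ itself. For these, $0<v(x')+\Gamma_j<6\Lambda B_j$. Hence they all belong to $\mathcal J$. Moreover, by (11), $z(x')\in W_j^*$ for each of them, where $W_j^*$ is the concentric dilate of $W_j$ by a fixed factor.

For $w\ge0$ we have $\sum_{\mathcal J}\int_{W_j^*}w\lesssim\int_{\bigcup_{\mathcal J}W_j}Mw$. By duality,

$$\Big\|\sum_{j\in\mathcal J}1_{W_j^*}\Big\|_q\le CqB_k^{1/q}\qquad(q\ge2),$$

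with $C$ independent of $q$. Apply Chebyshev's inequality with $q=\max(2,i/(2C))$. The set of points lying in at least $i$ of the $W_j^*$ then has measure $O(2^{-ci}B_k)$. By (11), $|X|\lesssim2^{k-ci}$.

**Heavy pairs.** The smallest heavy scale of each point defines one selector. Next fix $\ell\ge2$. On the set of $x$ for which $j(x)=n_0(x)+\ell$ is heavy, let $\sigma(x)$ be the next larger heavy scale, if there is one. As $\ell$ varies, these graphs partition the remaining heavy pairs. By (10), it suffices to show $|X|\lesssim2^{k-\ell/12}$.

Split $X$ into the sets $X_j=\{x'\in X:j(x')=j\}$, where $j\le k-J$. For $x'\in X_j$,

$$h_k(x')\ge h_j(x')\ge\max\{6\Lambda B_j,(\ell-1)\log2\}.$$

So the tolerances defining $\mathcal R_k(x,x')$ and any $\mathcal R_j(x',x'')$ are at most

$$\epsilon_j=e^{-\Lambda B_j}2^{-(\ell-1)/6}.$$

Fix $x''$ and $y'$. If $x'\in X_j$ and $y'\in\mathcal R_j(x',x'')$, then

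$$|v(x')+g(x'-y)-v(x)-g(x-y)|\le\epsilon_j,$$

$$|v(x')+g(x'-y')-v(x'')-g(x''-y')|\le\epsilon_j.$$

Subtracting eliminates $v(x')$. It confines $g(x'-y')-g(x'-y)$ to a fixed interval of length $4\epsilon_j$. On the interval $(y'+I_j)\cap(y+I_k)$, this function of $x'$ has derivative at least

$$a(2^{j+1})-a(2^k)\ge2^{-j-1}e^{-\Lambda B_j},$$

by (NE). So the set of such $x'$ has measure $O(2^{j-\ell/6})$.

Let $Q$ be an interval of length $2^j$. For $x'\in Q$, the relevant pairs $(x'',y')$ lie in a fixed set of area $O(2^{2j})$. Heaviness and Fubini's theorem give

$$2^{-\ell/12}|X_j\cap Q|\le\int_{X_j\cap Q}\mu(x',j)\,dx'\lesssim2^{-\ell/6}|Q|.\tag{12}$$

Finally, $n_0(x')=j-\ell$ on $X_j$. By (11), $X_j$ lies in the interval

$$V_j=\{x'\in y+I_k:\ -\Gamma_{j-\ell+1}-1\le z(x')\le-\Gamma_{j-\ell}+1\}.$$

These intervals have bounded overlap, by (9). Covering $V_j$ by intervals of length $2^j$ and using (12), we get

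$$|X|\lesssim2^{-\ell/12}\sum_{j<k}(|V_j|+2^j)\lesssim2^{k-\ell/12}.\qquad∎$$

## 6. Exponents above two, and sufficiency in Theorem B

Lemma 1(c) covers only constant selectors, so $p>2$ needs another argument.

Fix a real smooth $\psi$ supported in $[-1,1]$, with mean zero and with $\hat\psi\ne0$ on $\frac12\le|\eta|\le2$. Let $\psi_m=2^m\psi(2^m\cdot)$. Convolutions with $\psi_m$ act in $x_2$.

**Proposition 5.** *Assume $\mathrm P(q)$ with $q\ge2$, and let $2\le p<2q$. For arbitrary selectors $\sigma_m$, the operator*

$$\mathbf T(f_m)_m=\big(T_{\sigma_m}(\psi_m*f_m)\big)_m$$

*is bounded on $L^p(\ell^2)$, uniformly in the selectors.*

For a measurable family of intervals $\mathcal I(x_1)\subset I_{\sigma(x_1)}$, let $T_{\mathcal I}$ be $T_\sigma$ with the integration restricted to $\mathcal I(x_1)$. We treat small and large heights separately. The first lemma is the shifted maximal function argument of [8].

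**Lemma 6.** *Let $N\ge2$ be an integer, and suppose $2^m|u(x_1)|t\gamma'(t)\le N$ for $t\in\mathcal I_m(x_1)$. Then $(f_m)\mapsto(T_{\mathcal I_m}(\psi_m*f_m))$ has norm $O(\log^2N)$ on $L^r(\ell^2)$, for $1<r<\infty$.*

*Proof.* Cut each $I_k$ into $N$ equal pieces, indexed by $0\le\tau<N$. On the part of $\mathcal I_m(x_1)$ in piece $\tau$, the quantity $u(x_1)\gamma(t)$ stays within $2^{-m}$ of a number $b_{m,\tau}(x_1)$ of modulus at most $N2^{-m}$.

Let $\chi\ge0$ be a smooth bump equal to $1$ on $[-2,2]$. Let $M^\tau$ be the maximal operator in $x_1$ associated with the kernels $2^{-k}N\chi(2^{-k}Nt-N-\tau)$. Then

$$|T_{\mathcal I_m}(\psi_m*f_m)(x)|\lesssim\frac1N\sum_\tau\int2^m\chi\big(2^m(z-b_{m,\tau}(x_1))\big)\,M^\tau|f_m|(x_1,x_2-z)\,dz.$$

Both families of kernels consist of $L^1$-normalized bumps whose widths $w$ form a dyadic progression, with supports in $[-CNw,CNw]$. Their Hörmander integrals for a translation $s$ therefore sum to at most

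$$C\sum_{w\gtrsim|s|/N}\min(1,|s|/w)\lesssim\log N.$$

We use the vector-valued Calderón–Zygmund theorem [14]. It states that a convolution operator with norm $A_1$ on one $L^{r_0}$, $1<r_0\le\infty$, and Hörmander constant $A_2$ has norm $O(A_1+A_2)$ on every $L^r$, $1<r<\infty$. The same holds for its $\ell^2$-valued extension.

Apply this to the $\ell^\infty$-valued operator defining $M^\tau$, with $r_0=\infty$. Apply it also, for fixed $x_1$, to the diagonal operator in $x_2$ on $L^2(\ell^2)$. Each application costs $O(\log N)$. ∎

**Lemma 7.** *Let $0<\delta\le\frac12$, and let $F,G\subset\mathbb R^2$ satisfy $\mathcal M^*M_21_G\le\delta$ on $F$. Let $(x_1,\mathcal I(x_1))$ be $\beta$-regular arcs of height at least $24\log(1/\delta)$, with scales in one residue class modulo $J_\beta$. Then, uniformly in $\beta$,*

$$\|1_GT_{\mathcal I}(\psi*(1_Ff))\|_2\lesssim\delta^{1/2}\|f\|_2.$$

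*Proof.* For an arc of scale $k$ and height $h$, cut $x_1-I_k$ into $\lceil h/\delta\rceil$ equal intervals. Their intersections with $x_1-\mathcal I(x_1)$ are called *cells*.

Put $\alpha_Q(x)=1$ if $x\in G$ and $F$ meets the set

$$\{(y,z):y\in Q,\ |x_2-u(x_1)\gamma(x_1-y)-z|\le1\}\tag{13}$$

in positive measure. Otherwise put $\alpha_Q(x)=0$. The operator in the lemma is $f\mapsto U(1_Ff)$, where

$$Uf(x)=\sum_Q\alpha_Q(x)\int_Q(\psi*f)\big(y,x_2-u(x_1)\gamma(x_1-y)\big)\frac{dy}{x_1-y}.$$

We show $\|UU^*\|\lesssim\delta$. With $\Psi=\psi*\psi(-\cdot)$, the kernel of $UU^*$ is

$$\sum_{Q,Q'}\alpha_Q(x)\alpha_{Q'}(x')\int_{Q\cap Q'}\frac{\Psi(x_2-x_2'+\varphi(y))}{(x_1-y)(x_1'-y)}\,dy.\tag{14}$$

Here we use the notation of Section 4 for the arcs at $x_1$ and $x_1'$. Call $(x_1,x_1')$ *near* if $k=k'$ and $\frac14\le h/h'\le4$, and *far* otherwise.

**Far pairs.** Say $k\ge k'$. If $k=k'$, regularity gives $|\rho|\ge\min(h,h')-\log2>1$, so $\mathcal R$ is empty. If $k>k'$, Lemma 3(b) applies.

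For fixed $x_1,x_1'$, each integral in (14) is a convolution kernel in $x_2$. Its multiplier has modulus

$$|\hat\psi(\eta)|^2|K_{Q\cap Q'}(\eta)|\lesssim2^{-k}e^{-\Theta/6},$$

since $|\hat\psi(\eta)|^2\lesssim\min(1,|\eta|)$. The number of intersecting pairs of cells is at most $C\delta^{-1}(h'+2^{k'-k}h)\lesssim\delta^{-1}\Theta$.

So (14) acts on $L^2(dx_2)$ with norm at most

$$C2^{-k}\delta^{-1}\Theta e^{-\Theta/6}\lesssim2^{-k}\delta,$$

because $\Theta\ge24\log(1/\delta)$. By (8), the far pairs contribute $O(\delta)$.

**Near pairs.** This part of the kernel is Hermitian. By Schur's test, it suffices to fix $x$ and bound the integral of its modulus in $x'$.

On $Y_0$ we have $2^{-k-1}\le E\le2^{1-k}e^{12h}$. Put $\kappa=\max\{\tanh(|\rho|/2),e^{-12h}\}$. Since $E$ and $\rho$ are monotone, $\log E$ and $\log\kappa$ have total variation $O(h)$ on $Y_0$.

For a given $x_1'$, call a cell $Q$ of $x_1$ *good* if $Q\subset Y_0$ and both logarithms have variation at most $1$ on $Q$. Only $O(h)$ other cells meet $Y_0$, and their total length is $O(\delta2^k)$. After integration in $x_2'$ and $x_1'$, these other cells contribute $O(\delta)$.

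Let $Q$ be good, and let $A$ be the oscillation of $\varphi$ on $Q$. We claim that the integral in (14) is at most

$$C2^{-2k}|Q|/(1+A).\tag{15}$$

If $\kappa=e^{-12h}$ somewhere on $Q$, then $|\varphi'|\lesssim2^{-k}$ on $Q$. Hence $A\lesssim1$, and (15) is the trivial bound. Otherwise $\log|\varphi'|$ has variation at most $2$ on $Q$, and $|\varphi'|\approx A/|Q|$. Since $\Psi$ has a bounded primitive, integration by parts gives the bound $C2^{-2k}|Q|/A$. Together with the trivial bound, this proves (15).

For each $Q$ with $\alpha_Q(x)=1$, choose a point $(y_Q,z_Q)\in F$ in the set (13). This choice does not depend on $x'$. If $Q$ is good, the integral in (14) vanishes unless

$$|x_2'-z_Q-u(x_1')\gamma(x_1'-y_Q)|\le A+3.$$

Also $Q$ meets $O(1)$ cells $Q'$, and $\alpha_{Q'}\le1_G$. By (15), integrating the contribution of $Q$ in $x_2'$ gives at most

$$C2^{-2k}|Q|\,M_21_G\big(x_1',\,z_Q+u(x_1')\gamma(x_1'-y_Q)\big).$$

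Here $x_1'\in y_Q+I_k$, since $Q\subset Y_0$. Integration in $x_1'$ therefore gives at most

$$C2^{-k}|Q|\,T_k^*M_21_G(y_Q,z_Q)\le C\delta2^{-k}|Q|.$$

Summing over $Q$ gives $O(\delta)$. ∎

*Proof of Proposition 5.* The operator $\mathbf T$ is bounded on $L^2(\ell^2)$. By Marcinkiewicz interpolation, it suffices to prove, for each $2<p<2q$,

$$|\langle\mathbf T\mathbf f,\mathbf w\rangle|\lesssim|F|^{1/p}|G|^{1/p'}\quad\text{whenever }|\mathbf f|_{\ell^2}\le1_F,\ |\mathbf w|_{\ell^2}\le1_G.\tag{16}$$

Put $\delta=C_0(|G|/|F|)^{1/q'}$ and $F'=F\cap\{\mathcal M^*M_21_G\le\delta\}$. By Lemma 1(a), $|F\setminus F'|\le|F|/2$ if $C_0$ is large. It suffices to prove (16) for $1_{F'}\mathbf f$, since we can then repeat the argument on $F\setminus F'$ and sum a geometric series.

If $\delta>\frac12$, then $|F|\lesssim|G|$ and the $L^2$ bound suffices. So assume $\delta\le\frac12$. For each $m$ and $x_1$, split $I_k$, where $k=\sigma_m(x_1)$, into three parts.

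1. The first is the initial segment where $2^m|u(x_1)|t\gamma'(t)\le\delta^{-24}$. By Lemma 6, these parts have norm $O(\log^2(1/\delta))$ on $L^{2q}(\ell^2)$.

2. The second is $[t_1,t_1+\delta^22^k)\cap I_k$, where $t_1$ is the left endpoint of the remainder. Minkowski's inequality in $x_2$ and Hölder's inequality in $t$ reduce this part to the operator $\phi\mapsto\delta^{2/3}(M|\phi|^{3/2})^{2/3}$. Its $L^2$ norm is $O(\delta^{2/3})$.

3. The third consists of the $O(\log(1/\delta))$ nonempty intervals $[t_1+2^l\delta^22^k,\,t_1+2^{l+1}\delta^22^k)\cap I_k$, $l\ge0$. After the reduction to $m=0$ and $u>0$, (7) shows that these arcs are $(\delta^2/2)$-regular. Their heights are at least $24\log(1/\delta)$.

Split the scales in the third part into $J_{\delta^2/2}=O(\log(1/\delta))$ residue classes, and apply Lemma 7 with $F'$. Its hypothesis is preserved by dilation and reflection of $x_2$. The second and third parts then have norm $O(\delta^{1/2}\log^2(1/\delta))$ from $L^2(F')$ to $L^2(G)$, uniformly in $m$.

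Since $\delta^{1/2}|F|^{1/2}|G|^{1/2}\approx(|F|/|G|)^{1/(2q)}|G|$, the three parts together give

$$|\langle\mathbf T(1_{F'}\mathbf f),\mathbf w\rangle|\lesssim\log^2(1/\delta)\Big(\frac{|F|}{|G|}\Big)^{1/(2q)}|G|\lesssim\Big(\frac{|F|}{|G|}\Big)^{1/p}|G|.\qquad∎$$

*Proof of sufficiency in Theorem B.* Apply Proposition 4 to $2^mu$, obtaining selectors $\sigma_{m,i}$. Then

$$\sum_k\varepsilon_kT_k^{\rm hi}=\sum_iU_i,\qquad U_i=\sum_m\varepsilon_{\sigma_{m,i}(x_1)}T_{\sigma_{m,i}}\Delta_m.$$

Plancherel's theorem in $x_2$ gives $\|U_i\|_{2\to2}\lesssim2^{-ci}$.

Write $\Delta_mf=\psi_m*\Delta_m'f$, where $\Delta'_m$ is another smooth annular multiplier. Assume $\mathrm P(q)$. Littlewood–Paley theory, with Lemma 1(b) or Proposition 5, gives $\|U_i\|_{p\to p}\lesssim1$ in the required ranges. The bootstrap and Lemma 1(a) now give (b) and the bound for $M_{u,\gamma}$. Statement (c) follows from (b).

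For (d), linearize the supremum by a measurable $u$ and take $\eta=1$. By (3), the part $|t|<2^{n_0(x)}$ is dominated by the maximal truncated Hilbert transform and $M$. For the rest, interpolate Proposition 4 with the bounds given by $|S_{\sigma_i}f|\lesssim Mf$, and sum over $i$. This gives (d) for all $1<p<\infty$. ∎

## 7. Necessity in Theorem B

Assume (L), and suppose (NE) fails for every $\Lambda$. Let $N$ be a large multiple of $8$. Choose $\Lambda>2N$ with $Ne^{(2N-\Lambda)c_1}\le1/N$, and choose $s$ violating (NE).

Replacing $\gamma(t)$ by $c\gamma(st)$ amounts to dilating the variables. So we may assume $s=1$ and $\gamma'(1)=\alpha e^\alpha$, where $\alpha=a(1)\ge c_1$. Then $0\le\alpha-a(t)\le e^{-\Lambda\alpha}$ on $[1,N]$. Integrating twice gives, with $b=\gamma(1)-e^\alpha$,

$$|\gamma(t)-b-e^{\alpha t}|\le Ne^{(N-\Lambda)\alpha}\qquad(1\le t\le N).$$

Put $u(x)=e^{\alpha(N-x)}$ on $[0,N]$. Then $u\ge1$, and

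$$u(x)\gamma(t)=u(x)(b+e^{\alpha t})+O(1/N)\qquad(1\le t\le N).$$

Fix a nonzero smooth $\phi_0\ge0$ supported in $[0,1]$. Set

$$f(y)=e^{iu(y)}\sum_{0\le j<N/4}\phi_0(y-4j),\qquad X=\bigcup_{N/8\le j<N/4}[4j+2,4j+3].$$

For $x\in X$, only the range $1\le|t|\le N$ contributes to

$$Sf(x)=\int e^{-iu(x)\gamma(t)}f(x-t)\frac{dt}t.$$

For $t>0$ we have $u(x-t)=u(x)e^{\alpha t}$. The total phase is therefore $-bu(x)+O(1/N)$, and this half of the integral has modulus at least $c\log N$.

For $t=-\tau<0$, the phase equals $-2u(x)\sinh\alpha\tau$ or $2u(x)\cosh\alpha\tau$, according to the parity of $\gamma$, up to a constant and an error $O(1/N)$. Both functions have monotone derivatives of modulus at least $2c_1\sinh c_1\tau$. Apply van der Corput's lemma on each unit interval and sum. This half of the integral is $O(1)$.

So $|Sf|\gtrsim\log N$ on $X$, while $|X|\approx N\approx\|f\|_p^p$. Since $N$ is arbitrary, $\mathcal C_\gamma$ is unbounded on every $L^p$.

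Now apply $H_{u,\gamma}$ to $f(x_1)e^{ix_2}\Phi(x_2/R)$. For large $R$, the result equals $e^{ix_2}Sf(x_1)$ on $X\times[-R/2,R/2]$. Hence $\|H_{u,\gamma}\|_{p\to p}\gtrsim\log N$, whatever the values of $u$ outside $[0,N]$.

Finally, undo the dilations and translate the examples for different $N$ to separated intervals tending to infinity. Join them to form one positive smooth function $u$. For this $u$, $H_{u,\gamma}$ is unbounded on every $L^p$. Thus (b), (c) and (d) all fail. ∎

## References

1. M. Bateman, C. Thiele, *$L^p$ estimates for the Hilbert transforms along a one-variable vector field*, Anal. PDE 6 (2013).
2. J. Bennett, *Hilbert transforms and maximal functions along variable flat curves*, Trans. Amer. Math. Soc. 354 (2002).
3. A. Carbery, S. Pérez, *Maximal functions and Hilbert transforms along variable flat curves*, Math. Res. Lett. 6 (1999).
4. A. Carbery, S. Wainger, J. Wright, *Hilbert transforms and maximal functions along variable flat plane curves*, J. Fourier Anal. Appl., special issue (1995).
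5. H. Carlsson, M. Christ, A. Córdoba, J. Duoandikoetxea, J. L. Rubio de Francia, J. Vance, S. Wainger, D. Weinberg, *$L^p$ estimates for maximal functions and Hilbert transforms along flat convex curves in $\mathbb R^2$*, Bull. Amer. Math. Soc. 14 (1986).
6. J. Chen, X. Zhu, *$L^2$-boundedness of Hilbert transforms along variable curves*, J. Math. Anal. Appl. 395 (2012).
7. C. Fefferman, *Pointwise convergence of Fourier series*, Ann. of Math. 98 (1973).
8. S. Guo, J. Hickman, V. Lie, J. Roos, *Maximal operators and Hilbert transforms along variable non-flat homogeneous curves*, Proc. London Math. Soc. 115 (2017).
9. J. Kim, J. Oh, *Maximal operators along flat curves with one variable vector field*, Proc. Edinburgh Math. Soc., published online 2024.
10. J. Li, H. Yu, *$L^2$ boundedness of Hilbert transforms along variable flat curves*, arXiv:1808.01447.
11. V. Lie, *A unified approach to three themes in harmonic analysis (I & II)*, arXiv:1902.03807.
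12. A. Nagel, E. M. Stein, S. Wainger, *Differentiation in lacunary directions*, Proc. Nat. Acad. Sci. USA 75 (1978).
13. A. Nagel, J. Vance, S. Wainger, D. Weinberg, *Hilbert transforms for convex curves*, Duke Math. J. 50 (1983).
14. J. L. Rubio de Francia, F. J. Ruiz, J. L. Torrea, *Calderón–Zygmund theory for operator-valued kernels*, Adv. Math. 62 (1986).
15. A. Seeger, S. Wainger, *Singular Radon transforms and maximal functions under convexity assumptions*, Rev. Mat. Iberoamericana 19 (2003).
16. E. M. Stein, S. Wainger, *Oscillatory integrals related to Carleson's theorem*, Math. Res. Lett. 8 (2001).
17. H. Yu, J. Li, *$L^p$ boundedness of Hilbert transforms associated with variable plane curves*, arXiv:1806.08589.
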